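\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Second numerical index and duality]{The second numerical index of a Banach space and duality}
\author{Claude}
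\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary $\alpha,\beta\in[0,1]$, we construct a separable real Banach
space with non-trivial Lie algebra whose second numerical index is $\alpha$,
while that of its dual is $\beta$. In particular, this index may increase
when passing to the dual, and Hilbert spaces are not the only spaces with
numerical index zero and second numerical index one. This answers three
questions of Kim, Lee, Mart\'{\i}n and Mer\'{\i}.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a real Banach space, with dual $X^*$ and algebra of bounded
operators $L(X)$. The \emph{numerical range} and the \emph{numerical radius}
of $T\in L(X)$ are
$$
V(T)=\{x^*(Tx)\ :\ \|x\|=\|x^*\|=x^*(x)=1\},\qquad
v(T)=\sup\{|t|\ :\ t\in V(T)\}.
$$
The \emph{numerical index} $n(X)$ is the largest $c\geqslant 0$ such that
$c\|T\|\leqslant v(T)$ for all $T$. The kernel $\ZZ(X)$ of the seminorm $v$
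is the \emph{Lie algebra} of $X$. Its elements, the \emph{skew-hermitian}
operators, are the generators of the uniformly continuous one-parameter
groups of isometries of $X$ \cite{Rosenthal}.

When $\ZZ(X)\neq\{0\}$, the numerical index vanishes and carries no further
information. This happens for Hilbert spaces of dimension at least two and
for all complex spaces viewed as real ones. For this reason, S.~K.~Kim,
H.~J.~Lee, M.~Mart\'{\i}n and J.~Mer\'{\i} \cite{KLMM} introduced the
\emph{second numerical index}
$$
n'(X)=\max\big\{c\geqslant 0\ :\ c\,\dist(T,\ZZ(X))\leqslant v(T)
\text{ for all } T\in L(X)\big\}.
$$
One has $n(X)\leqslant n'(X)\leqslant 1$, and $n'(X)=n(X)$ whenever $n(X)>0$.

The main results of \cite{KLMM} state that Hilbert spaces have second
numerical index one, and that no other space with a one-unconditional basis
and non-trivial Lie algebra does. Concerning duality, the inequality
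$n(X^*)\leqslant n(X)$ is always true and may be strict \cite{BKMW}. Its
analogue for $n'$ is proved in \cite[\S6]{KLMM} under several additional
hypotheses, together with examples where it is strict. The following
questions were left open in that paper and, as far as we know, have remained
so.
\begin{enumerate}
\item[(Q1)] Is $n'(X^*)\leqslant n'(X)$ for every $X$?
\item[(Q2)] Must a space with $n(X)=0$ and $n'(X)=1$ be a Hilbert space?
\item[(Q3)] Does $n'$ take every value of $[0,1]$ on the spaces with $n(X)=0$?
\end{enumerate}
We answer the first two in the negative and the third in the affirmative.
All three answers are contained in the next statement (see
Example~\ref{ex:main}), which shows that there is no relation at all between
$n'(X)$ and $n'(X^*)$.

\begin{quote}
{\slshape For every $\alpha,\beta\in[0,1]$ there is a separable,
non-reflexive real Banach space $X$ such that $\ZZ(X)\neq\{0\}$,
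$n'(X)=\alpha$ and $n'(X^*)=\beta$.}
\end{quote}

Our starting point is a construction of Mart\'{\i}n \cite{Martin}, which
builds on \cite{BKMW}. To each separable space $E$ it associates a subspace
$X(E)$ of $C[0,1]$ with numerical index one, whose dual contains $E^*$ as an
$L$-summand. Thus the skew-hermitian operators of $E$ are invisible in
$X(E)$ and reappear in $X(E)^*$. We deform the norm of $X(E)$ without
changing the dual space. Along the deformation, these hidden operators
become almost skew-hermitian on the predual, so its index goes down to zero.
On the dual they are exactly skew-hermitian, and $n'$ disregards them.

To keep the index of the dual equal to one, $E$ cannot be a Hilbert space,
since adding an $L$-summand to a Hilbert space of dimension at least two
lowers its second numerical index \cite{KLMM}. Most of our work goes into
finding a substitute. It is a quotient of $L_1$ on whose dual every
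real-linear operator is a complex scalar plus an operator satisfying the
Daugavet equation.

Section~2 contains the tools: an estimate of $n'$ for sums of spaces, and
the diagonal of an operator on $L_\infty$. The two constructions just
described are carried out in section~3, and they are combined in section~4
to produce the examples.

Let us fix the remaining notation. We write $B_X$ and $S_X$ for the unit
ball and the unit sphere, $\T$ for the unit circle of $\C$, and $\equiv$ for
isometric isomorphism. A complex space is always regarded as a real one. In
particular, $L(X)$ consists of the \emph{real-linear} operators, and
multiplication by $i$ is a non-null element of $\ZZ(X)$. The real dual of a
complex space is identified with the complex dual by taking real parts, so
the adjoint of $i\,\Id$ is $i\,\Id$.

\section{The tools: sums and diagonals}
We first list the known facts that we need. For every $T\in L(X)$,
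\begin{equation}\label{eq:derivative}
\sup V(T)=\lim_{\tau\downarrow 0}\frac{\|\Id+\tau T\|-1}{\tau}
\end{equation}
(see \cite{BD}), and consequently $v(T^*)=v(T)$. An operator $S$ belongs to
$\ZZ(X)$ if and only if $\exp(\rho S)$ is an isometry for every $\rho\in\R$
\cite[Theorem~1.4]{Rosenthal}. Real $L_1(\mu)$ spaces have numerical index
one, and every number in $[0,1]$ is the numerical index of a two-dimensional
real space \cite{DMPW}. Finally, the numerical index depends continuously on
the norm \cite{FMP}: if
$c_k^{-1}\|\cdot\|\leqslant\|\cdot\|_k\leqslant c_k\|\cdot\|$ with $c_k\to1$,
then $n(X,\|\cdot\|_k)\to n(X,\|\cdot\|)$.

The numerical index of a $c_0$- or $\ell_1$-sum is the infimum of those of
the summands \cite[Proposition~1]{MP}. This fails for $n'$, and the next
notion provides a replacement.

\begin{definition}
Let $0\leqslant c\leqslant 1$. We call $X$ \emph{$c$-stable} if for every
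$T\in L(X)$ there is $S\in\ZZ(X)$ such that
$$
c\,\|T+F-S\|\leqslant v(T+F)
$$
for all $F\in L(X)$ of rank at most one.
\end{definition}

A $c$-stable space satisfies $n'(X)\geqslant c$, and it is $c'$-stable for
$c'\leqslant c$. Taking $S=0$, we see that every space $X$ is $n(X)$-stable.
The proof below adapts the argument of \cite{MP}; part (a) is known from
\cite{KLMM}.

\begin{prop}\label{prop:sums}
Let $X$ be the $c_0$-sum or the $\ell_1$-sum of a countable family $(X_k)$
of non-null Banach spaces.
\begin{enumerate}
\item[(a)] $n'(X)\leqslant n'(X_k)$ for every $k$.
\item[(b)] If every $X_k$ is $c$-stable, then $n'(X)\geqslant c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P_k$ be the natural projection onto $X_k$ and let $Z_k=\ker P_k$. For
$T\in L(X)$ we put $T_k=P_kT|_{X_k}$. It is clear that $V(T_k)\subset V(T)$.

(a). Given $A\in L(X_k)$, let $T=AP_k$. If $\|x\|=\|x^*\|=x^*(x)=1$, the
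$k$-th components satisfy $x_k^*(x_k)=\|x_k^*\|\,\|x_k\|$. Hence
$v(T)\leqslant v(A)$. For $S\in\ZZ(X)$ we have $P_kS|_{X_k}\in\ZZ(X_k)$, so
$\dist(A,\ZZ(X_k))\leqslant\|T-S\|$. Therefore
$$
n'(X)\dist(A,\ZZ(X_k))\leqslant n'(X)\dist(T,\ZZ(X))\leqslant v(A).
$$

(b). We may suppose that $c>0$. Fix $T\in L(X)$ and let $S_k\in\ZZ(X_k)$ be
associated to $T_k$ by the definition of stability. Then
$\|S_k\|\leqslant(1+1/c)\|T\|$, so $S=\bigoplus_k S_k$ is bounded. It
generates a group of isometries, and so $S\in\ZZ(X)$. We show that
$c\|T-S\|\leqslant v(T)$.

Consider first the $c_0$-sum. By convexity, $\|T-S\|$ is the supremum of the
numbers $\|P_k(T-S)(x+z)\|$, where $k$ is arbitrary, $x\in S_{X_k}$ and
$z\in B_{Z_k}$. Given such $k,x,z$, choose $x^*\in S_{X_k^*}$ with
$x^*(x)=1$ and define $Fu=x^*(u)P_kTz$ for $u\in X_k$. Then
$$
(T_k+F-S_k)x=P_k(T-S)(x+z).
$$
If $u\in S_{X_k}$ and $u^*\in S_{X_k^*}$ satisfy $u^*(u)=1$, the norm-one
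functional $u^*P_k$ takes the value one at the norm-one vector $u+x^*(u)z$.
This pair shows that $u^*((T_k+F)u)\in V(T)$. It follows that
$$
c\,\|P_k(T-S)(x+z)\|\leqslant v(T_k+F)\leqslant v(T).
$$

For the $\ell_1$-sum, $\|T-S\|$ is the supremum of $\|(T-S)x\|$ over all $k$
and all $x\in S_{X_k}$. Given $k$ and $x$, choose $e\in S_{X_k}$ and
$z^*\in B_{Z_k^*}$ with
$$
(T_k-S_k)x=\|(T_k-S_k)x\|\,e,\qquad
z^*\big((\Id-P_k)Tx\big)=\|(\Id-P_k)Tx\|,
$$
and define $Fu=z^*((\Id-P_k)Tu)\,e$ for $u\in X_k$. Then
$\|(T_k+F-S_k)x\|=\|(T-S)x\|$. For $u,u^*$ as before, the functional
$(u^*,u^*(e)z^*)\in X_k^*\oplus_\infty Z_k^*$ has norm one and takes the
value one at $u$. Hence $u^*((T_k+F)u)\in V(T)$ again, and
$c\,\|(T-S)x\|\leqslant v(T)$.
\end{proof}

We turn to the second tool. Let $m$ be an atomless probability measure. We
write $L_p$ for the complex space $L_p(m)$ and $L_\infty^\R$ for the real
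space $L_\infty(m)$. Inequalities between functions are understood almost
everywhere. For a positive operator $W$ on $L_\infty^\R$ and a finite
measurable partition $\PP$, we set
$$
D_\PP(W)=\sum_{A\in\PP}\one_A\,W(\one_A).
$$
This function decreases when $\PP$ is refined. We say that $W$ has
\emph{null diagonal} if $\inf_\PP\int D_\PP(W)\,dm=0$.

\begin{definition}
Let $Y$ be a closed subspace of $L_\infty$. A real-linear operator
$S:Y\longrightarrow L_\infty$ is \emph{off-diagonal} if there is a positive
operator $W$ on $L_\infty^\R$, with null diagonal, such that
$|Sf|\leqslant W|f|$ for every $f\in Y$.
\end{definition}

Part (b) of the next result is a form of the classical projection onto the
diagonal of a regular operator (see A.~Schep \cite{Schep}). We give the short
proof.

\begin{prop}\label{prop:diagonal}$ $
\begin{enumerate}
\item[(a)] Finite sums of off-diagonal operators are off-diagonal, and so
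are bounded operators of finite rank.
\item[(b)] For every $U\in L(L_\infty)$ there are $a,b\in L_\infty$ and an
off-diagonal operator $S$ such that $Uf=af+b\bar f+Sf$ for all
$f\in L_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(a). The first assertion follows by taking common refinements. Let
$Ff=p(f)y$, where $p$ is a bounded real functional, which we extend to
$L_\infty$. Write $p(f)=p_1(\re f)+p_2(\im f)$ and consider the positive
functional $\pi=\|y\|(|p_1|+|p_2|)$. The operator $Wh=\pi(h)\one$ satisfies
$|Ff|\leqslant W|f|$ and
$\int D_\PP(W)\,dm\leqslant\pi(\one)\max_{A\in\PP}m(A)$. Since $m$ is
atomless, $W$ has null diagonal.

(b). Let $K$ be a positive operator on $L_\infty^\R$. Choose successively
finer partitions $\PP_n$ such that $\int D_{\PP_n}(K)\,dm$ tends to
$\inf_\PP\int D_\PP(K)\,dm$, and let $g$ be the decreasing limit of
$D_{\PP_n}(K)$. For any $\PP$, the functions $D_{\PP\vee\PP_n}(K)$ are
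bounded above by $D_{\PP_n}(K)$ and their integrals have the same limit.
Thus they converge to $g$ in $L_1$, which gives $D_\PP(K)\geqslant g$. If
$h\geqslant0$ is constant on each member of $\PP$, then
$$
Kh\geqslant h\,D_\PP(K)\geqslant gh.
$$
By density of the simple functions, the operator $Wh=Kh-gh$ is positive. It
has null diagonal because $D_\PP(W)=D_\PP(K)-g$.

Now, $U$ is a $2\times2$ matrix of bounded operators on $L_\infty^\R$. Each
entry is order bounded, hence a difference of two positive operators by the
Riesz--Kantorovich theorem \cite[Chapter~1]{AB}. We decompose these eight
positive operators as above. The multiplication parts add up to an operator
of the form $f\longmapsto af+b\bar f$. The remainder is dominated by the sum
of the eight operators $W$.
\end{proof}

On large subspaces of $L_\infty$, off-diagonal operators satisfy the
Daugavet equation. The argument is the usual one for C-rich subspaces
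(compare \cite[Theorem~2.4]{BKMW}).

\begin{prop}\label{prop:daugavet}
Let $Y$ be a closed complex subspace of $L_\infty$ such that
\begin{equation}\label{eq:rich}
\dist(f,Y)\leqslant 3\|f\|_2\qquad(f\in L_\infty).
\end{equation}
If $S\in L(Y)$ is off-diagonal and $\lambda\in\C$, then
$$
\|\lambda\,\Id+S\|=|\lambda|+\|S\|\qquad\text{and}\qquad
v(\lambda\,\Id+S)=|\re\lambda|+\|S\|.
$$
\end{prop}

\begin{proof}
Let $W$ dominate $S$ as in the definition, and fix $f_0\in B_Y$ and
$\eps>0$. There are $\zeta\in\T$ and a set $A$ of positive measure on which
$\re(\bar\zeta\,Sf_0)\geqslant\|Sf_0\|-\eps$. Take $\PP$ with
$\int D_\PP(W)\,dm<\eps\,m(A)$. We can then find $B\subset A$, contained in
one member of $\PP$, such that $0<m(B)\leqslant\eps^2$ and $D_\PP(W)<\eps$
on $B$. In particular, $W\one_B<\eps$ on $B$.

Choose $\xi\in\T$ with $\bar\zeta\lambda\xi=|\lambda|$ and put
$u=(\xi-f_0)\one_B$. As $\|u\|_2\leqslant2\eps$, condition \eqref{eq:rich}
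provides $y\in Y$ with $\|y-u\|_\infty\leqslant7\eps$. The function
$f=f_0+y\in Y$ has norm at most $1+7\eps$. Since
$|y|\leqslant2\cdot\one_B+7\eps$, on $B$ we have
$$
|f-\xi|\leqslant7\eps,\qquad |Sy|\leqslant2\eps+7\eps\|W\|.
$$
Evaluating $\re\big(\bar\zeta(\lambda f+Sf)\big)$ on $B$, we obtain
$$
(1+7\eps)\,\|\lambda\,\Id+S\|\geqslant|\lambda|+\|Sf_0\|
-\eps\,(3+7|\lambda|+7\|W\|).
$$
This proves the first equality. Applied to $(1\pm\tau\lambda)\Id\pm\tau S$
and combined with \eqref{eq:derivative}, it gives
$\sup V(\pm(\lambda\,\Id+S))=\pm\re\lambda+\|S\|$, whence the second one.
\end{proof}

\section{The constructions}
Let $\Delta\subset[0,1]$ be the Cantor set and let
$\Omega=[0,1]\setminus\Delta$. A separable real Banach space $E$ may be
regarded as a subspace of the real space $C(\Delta)$. Following
\cite[Theorem~3.3]{Martin}, we consider
$$
X(E)=\{f\in C[0,1]\ :\ f|_\Delta\in E\}.
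$$
This is a C-rich subspace of $C[0,1]$, and therefore $n(X(E))=1$
\cite[Proposition~3.2]{Martin}. For $0<r\leqslant1$, we denote by $X_r(E)$
the same space under the equivalent norm
$$
\|f\|_r=\max\big\{\|f|_\Delta\|_\infty,\ r\|f\|_\infty\big\}.
$$
Thus $X_1(E)=X(E)$. Let $M(\Omega)$ be the space of finite real Borel
measures on $\Omega$, which is an $L_1(\mu)$ space.

\begin{theorem}\label{th:deformation}
Let $E$ be a separable Banach space.
\begin{enumerate}
\item[(a)] $X_r(E)^*\equiv E^*\oplus_1M(\Omega)$ for every $r\in(0,1]$.
\item[(b)] If $E$ is a non-null complex space, then for every
$\alpha\in(0,1]$ there is $r\in(0,1]$ such that $n(X_r(E))=\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L:E\longrightarrow X(E)$ be the linear operator which extends functions
affinely to the components of $\Omega$. It satisfies
$\|Le\|_r=\|Le\|_\infty=\|e\|$.

(a). To $e^*\in E^*$ and $\mu\in M(\Omega)$ we associate the functional
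$$
\Phi(f)=e^*(f|_\Delta)+r\int_\Omega f\,d\mu\qquad\big(f\in X_r(E)\big),
$$
whose norm is at most $\|e^*\|+\|\mu\|$. Let $e\in B_E$ and let $h$ be a
continuous function with compact support in $\Omega$ and
$\|h\|_\infty\leqslant1$. Put $w_n(t)=\max\{0,1-n\dist(t,\Delta)\}$ and
$f_n=w_nLe+h/r$. For large $n$ the two summands have disjoint supports, so
$\|f_n\|_r\leqslant1$. By dominated convergence,
$\Phi(f_n)\to e^*(e)+\int h\,d\mu$. Hence $\|\Phi\|=\|e^*\|+\|\mu\|$.

Every $\Phi\in X_r(E)^*$ arises in this way. Indeed, its restriction to
$C_0(\Omega)$ is represented by a measure $r\mu$. The functional
$f\longmapsto\Phi(f)-r\int_\Omega f\,d\mu$ vanishes on $C_0(\Omega)$, so it
takes the same value at $f$ and at $L(f|_\Delta)$.

(b). Let $J\in L(E)$ be multiplication by $i$, and define
$Tf=LJ(f|_\Delta)$. Since $TLe=LJe$, we have $\|T\|\geqslant1$. If
$\|f\|_r\leqslant1$ and $\tau\in\R$, then
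$$
\|(f+\tau Tf)|_\Delta\|_\infty\leqslant\sqrt{1+\tau^2},\qquad
r\|f+\tau Tf\|_\infty\leqslant1+r|\tau|.
$$
By \eqref{eq:derivative}, $v(T)\leqslant r$, and so $n(X_r(E))\leqslant r$.
For $r\leqslant s$ we have
$\|\cdot\|_r\leqslant\|\cdot\|_s\leqslant(s/r)\|\cdot\|_r$, so the function
$r\longmapsto n(X_r(E))$ is continuous on $(0,1]$. Its value at $r=1$ is
one, and the intermediate value theorem finishes the proof.
\end{proof}

We now build the space to which part (b) will be applied. From here on, $m$
is the Haar measure of the compact group $G=\F_3^{\N}$, and
$z_n(t)=\exp(2\pi i\,t_n/3)$ for $t\in G$. For $j\in\N$, put $q=3^j$ and fix
a non-trivial additive character $\psi$ of the field $\F_q$. We identify the
group $\F_3^{2j}$ with $\F_q\times\F_q$, and write $(a_j(t),b_j(t))$ for the
pair corresponding to $(t_1,\dots,t_{2j})$. Each character of $G$ which
depends only on the first $2j$ coordinates has the form
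$\psi(c\,a_j+d\,b_j)$ for a unique $(c,d)\in\F_q^2$. We define the
characters
$$
\varphi_{j,x}=z_{2j+1}\,\psi(x\,a_j+x^2b_j)\qquad(j\in\N,\ x\in\F_{3^j}),
$$
and call $\Lambda$ the set of all of them. Let $H$ be the closed complex
linear span of $\Lambda$ in $L_1$. Our spaces are
$$
R=L_1/H,\qquad
Y=R^*=\Big\{f\in L_\infty\ :\ \int f\varphi\,dm=0
\text{ for all }\varphi\in\Lambda\Big\}.
$$
We write $\overline Y=\{\bar f: f\in Y\}$.

The next lemma says that $\Lambda$ is thin enough for $Y$ to be large, and
yet spread enough for its averages to peak. The ingredients are classical:
the parabola has distinct differences, as in P.~Erd\H{o}s and P.~Tur\'an
\cite{ET}, and such sets are $\Lambda(4)$, as in W.~Rudin \cite{Rudin}.

\begin{lemma}\label{lem:characters}
Let $j\in\N$ and $q=3^j$.
\begin{enumerate}
\item[(a)] Both $Y$ and $\overline Y$ satisfy \eqref{eq:rich}.
\item[(b)] Let $\gamma$ be a character depending only on the first $2j$
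coordinates. Then $\gamma\,\overline{\varphi_{j,x}}\in\overline Y$ for every
$x\in\F_q$. If $\gamma\neq\one$, then
$\gamma\,\overline{\varphi_{j,x}}\in Y$ for all $x\in\F_q$ with at most one
exception.
\item[(c)] If $s,t\in G$ differ in one of the first $2j$ coordinates, then
$$
\Big|\frac1q\sum_{x\in\F_q}\varphi_{j,x}(t)\,\overline{\varphi_{j,x}(s)}\Big|
\leqslant q^{-1/2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\neq y$, the pair $(y-x,\,y^2-x^2)$ determines $y+x$, and hence $x$
and $y$, because $q$ is odd. Thus
\begin{equation}\label{eq:differences}
\text{the characters }\varphi_{j,y}\,\overline{\varphi_{j,x}}\ \ (x\neq y)
\text{ are non-trivial and pairwise distinct.}
\end{equation}

(a). If $d=\sum_xc_x\varphi_{j,x}$, then \eqref{eq:differences} and
Parseval's identity for $|d|^2$ give $\|d\|_4^4\leqslant2\|d\|_2^4$. Let $M$
be a linear combination of the $\varphi_{k,x}$ with $k<j$. Both $M$ and
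$\overline{z_{2j+1}}\,d$ depend only on the first $2j$ coordinates, while
$z_{2j+1}$ and its square have mean zero. Therefore
$$
\int|M+d|^4\,dm=\int\big(|M|^4+4|M|^2|d|^2+|d|^4\big)\,dm
\leqslant\int\big(|M|^2+2|d|^2\big)^2\,dm.
$$
Taking square roots,
$$
\|M+d\|_4^2\leqslant\|M\|_4^2+2\|d\|_4^2\leqslant\|M\|_4^2+3\|d\|_2^2.
$$
By induction, $\|h\|_4^2\leqslant3\|h\|_2^2$ for every $h$ in the linear
span of $\Lambda$. H\"older's inequality
$\|h\|_2^3\leqslant\|h\|_1\|h\|_4^2$ then yields
$\|h\|_2\leqslant3\|h\|_1$. Since $L_\infty/Y\equiv H^*$,
$$
\dist(f,Y)=\sup\Big\{\Big|\int fh\,dm\Big|\ :\
h\in\operatorname{span}\Lambda,\ \|h\|_1\leqslant1\Big\}\leqslant3\|f\|_2.
$$
The estimate for $\overline Y$ follows by conjugation.

(b). A character $\chi$ belongs to $\overline Y$ if and only if
$\chi\notin\Lambda$, and to $Y$ if and only if $\bar\chi\notin\Lambda$.
Write characters as products of powers of the $z_n$, with exponents in
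$\{0,1,2\}$. The last factor of $\varphi_{k,y}$ is $z_{2k+1}$, whereas that
of $\gamma\,\overline{\varphi_{j,x}}$ is $z_{2j+1}^2$. This gives the first
assertion. For the same reason, $\bar\gamma\,\varphi_{j,x}\in\Lambda$ forces
$\bar\gamma\,\varphi_{j,x}=\varphi_{j,y}$ for some $y$. If
$\gamma\neq\one$, this happens for at most one $x$ by
\eqref{eq:differences}.

(c). Up to a factor of modulus one, the sum equals $\sum_x\psi(ax+bx^2)$ for
some $(a,b)\neq(0,0)$. It vanishes if $b=0$. If $b\neq0$, the square of its
modulus is
\begin{equation*}
\sum_{u\in\F_q}\psi(au+bu^2)\sum_{x\in\F_q}\psi(2bux)=q.\qedhere
\end{equation*}
\end{proof}

The following theorem is the core of the paper. Its proof detects the
diagonal of an operator by averaging over characters, much as Wiener's lemma
detects the atoms of a measure.

\begin{theorem}\label{th:rigid}
Every real-linear bounded operator $T:Y\longrightarrow Y$ has the form
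$T=\lambda\,\Id+S$, where $\lambda\in\C$ and $S$ is off-diagonal.
\end{theorem}

\begin{proof}
We begin with the following assertion.

\smallskip
\noindent\emph{Claim. Let $Z$ be either $Y$ or $\overline Y$. Let $U$ be a
complex-linear operator on $L_\infty$ with $U(Z)\subset Y$, and suppose that
$Uf=gf+Sf$, with $g\in L_\infty$ and $S$ off-diagonal. Let $\gamma$ be a
character, which is non-trivial in the case $Z=Y$. Then
$\int g\gamma\,dm=0$.}
\smallskip

Let $W$ be a positive operator with null diagonal which dominates $S$. Given
$\eps>0$, take a partition $\PP=\{A_1,\dots,A_n\}$ with
$\int D_\PP(W)\,dm<\eps$. Measurable sets can be approximated by clopen
ones, so there is a partition of $G$ into clopen sets $C_1,\dots,C_n$, some
of them possibly empty, such that
$$
B=\bigcup_{l=1}^n(A_l\cap C_l)\qquad\text{satisfies}\qquad
m(G\setminus B)\leqslant\eps^2.
$$
Let $j$ be so large that $\gamma$ and all the $C_l$ depend only on the first
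$2j$ coordinates, and let $q=3^j$. We put
$$
u_x=\one_B\,\gamma\,\overline{\varphi_{j,x}}\quad(x\in\F_q),\qquad
I=\frac1q\sum_{x\in\F_q}\int(Uu_x)\,\varphi_{j,x}\,dm,
$$
and estimate $I$ in two ways.

By parts (a) and (b) of Lemma~\ref{lem:characters},
$\dist(u_x,Z)\leqslant3\eps$ for all $x$ with at most one exception. Since
$\int(Uf)\varphi_{j,x}\,dm=0$ for every $f\in Z$, it follows that
\begin{equation}\label{eq:small}
|I|\leqslant\big(3\eps+q^{-1}\big)\|U\|.
\end{equation}

Next, let $Q$ run over the cylinders obtained by fixing the first $2j+1$
coordinates. Each $\varphi_{j,x}$ has a constant value $\varphi_{j,x}(Q)$ on
$Q$, and we define
$$
k_Q=\frac1q\sum_{x\in\F_q}\varphi_{j,x}(Q)\,\overline{\varphi_{j,x}}.
$$
As $S$ is complex-linear,
\begin{equation}\label{eq:split}
I=\int_Bg\gamma\,dm+\sum_Q\int_QS(\one_B\,\gamma\,k_Q)\,dm.
\end{equation}
Each $Q$ lies in one of the sets $C_l$. We have $|k_Q|\leqslant1$
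everywhere, and $|k_Q|\leqslant q^{-1/2}$ outside $C_l$ by
Lemma~\ref{lem:characters}(c). Since $B\cap C_l\subset A_l$, we get
$|\one_B\gamma k_Q|\leqslant\one_{A_l}+q^{-1/2}$. On the set
$Q\cap B\subset A_l$ this gives
$$
|S(\one_B\,\gamma\,k_Q)|\leqslant W\one_{A_l}+q^{-1/2}\|W\|
=D_\PP(W)+q^{-1/2}\|W\|.
$$
On $Q\setminus B$ we use the trivial bound $\|W\|$. The sum over $Q$ in
\eqref{eq:split} has therefore modulus at most
$\eps+(q^{-1/2}+\eps^2)\|W\|$. Together with \eqref{eq:small}, this shows
that
$$
\Big|\int g\gamma\,dm\Big|\leqslant\big(3\eps+q^{-1}\big)\|U\|
+\eps^2\|g\|_\infty+\eps+\big(q^{-1/2}+\eps^2\big)\|W\|.
$$
Letting first $j\to\infty$ and then $\eps\to0$, we obtain the claim.

Now let $T\in L(Y)$. The space $L_\infty^\R$ is injective
\cite[\S4.3]{AK}. Extending the real and imaginary parts of $T$ separately,
we get an extension $U\in L(L_\infty)$ of $T$. By
Proposition~\ref{prop:diagonal}, $Uf=af+b\bar f+Sf$ with $S$ off-diagonal.
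Consider the operators
\begin{align*}
U_1f&=\tfrac12\big(Uf-iU(if)\big)=af+\tfrac12\big(Sf-iS(if)\big),\\
U_2f&=\tfrac12\big(U\bar f+iU(i\bar f)\big)
=bf+\tfrac12\big(S\bar f+iS(i\bar f)\big).
\end{align*}
They are complex-linear, with $U_1(Y)\subset Y$ and
$U_2(\overline Y)\subset Y$. The last summand in each line is off-diagonal,
being dominated by any positive operator which dominates $S$. By the claim,
all the Fourier coefficients of $b$ vanish, and so do those of $a$ at the
non-trivial characters. Hence $b=0$ and $a$ is a constant $\lambda$.
\end{proof}

\begin{remarks}$ $
\begin{enumerate}
\item[(a)] Identify $L_\infty$ with a space $C(K)$. By \eqref{eq:rich}, the
characteristic functions of small sets are close to $Y$, so $Y$ is a
$w^*$-closed C-rich subspace. Subspaces of this kind were used in
\cite{KMMS} in connection with numerical index one.
\item[(b)] Propositions \ref{prop:diagonal}(a) and \ref{prop:daugavet} show
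that $Y$ and $R$ have the Daugavet property; in particular, they are not
reflexive. For $R$, a quotient of $L_1$ by a reflexive subspace, this is a
case of a theorem of R.~Shvydkoy \cite{Shv}.
\item[(c)] The idea of obtaining norm equalities for \emph{all} operators
from a description of them as multiplications plus Daugavet-type
perturbations comes from the work of P.~Koszmider, M.~Mart\'{\i}n and
J.~Mer\'{\i} \cite{KMM}, who use $C(K)$ spaces with few operators. Here we
need a dual space, and we also have to exclude the operators
$f\longmapsto b\bar f$, which act on every complex $C(K)$.
\end{enumerate}
\end{remarks}

\section{The examples}
We start with the answer to (Q2).

\begin{example}\label{ex:R}
{\slshape The separable non-reflexive space $R$ and its dual $Y$ are
$1$-stable, and their Lie algebras consist of the real multiples of
$i\,\Id$. In particular, $n(R)=n(Y)=0$ and $n'(R)=n'(Y)=1$.}
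\end{example}

\begin{proof}
Let $T\in L(Y)$ and write $T=\lambda\,\Id+S$ as in Theorem~\ref{th:rigid}.
If $F\in L(Y)$ has rank at most one, then $S+F$ is off-diagonal by
Proposition~\ref{prop:diagonal}(a). Proposition~\ref{prop:daugavet} gives
\begin{equation}\label{eq:stable}
\big\|T+F-i(\im\lambda)\Id\big\|=|\re\lambda|+\|S+F\|=v(T+F).
\end{equation}
Thus $Y$ is $1$-stable. Taking $F=0$, we also see that $v(T)=0$ implies
$T=i(\im\lambda)\Id$. For $T\in L(R)$, we apply \eqref{eq:stable} to $T^*$
and to the adjoints of the operators on $R$ of rank at most one. Taking
adjoints preserves norms and numerical radii, and $i\,\Id$ is the adjoint of
$i\,\Id$. Hence the same conclusions hold for $R$.
\end{proof}

The next example answers (Q1). It also shows that a dual space does not
determine the second numerical index of its preduals, even when its own
index is as large as possible.

\begin{example}
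{\slshape The space $Z=Y\oplus_1M(\Omega)$ satisfies $n'(Z)=1$. For every
$\alpha\in(0,1]$, it has a separable isometric predual $X$ with
$n'(X)=\alpha$.}
\end{example}

\begin{proof}
Both summands of $Z$ are $1$-stable, so $n'(Z)=1$ by
Proposition~\ref{prop:sums}(b). By Theorem~\ref{th:deformation}, the spaces
$X_r(R)$ are preduals of $Z$, and one of them has numerical index $\alpha$.
As $\alpha>0$, its second numerical index is $\alpha$ as well.
\end{proof}

We finally prove the result announced in the introduction, which contains
the answer to (Q3).

\begin{example}\label{ex:main}
{\slshape For every $\alpha,\beta\in[0,1]$ there is a separable,
non-reflexive real Banach space $X$ such that $\ZZ(X)\neq\{0\}$,
$n'(X)=\alpha$ and $n'(X^*)=\beta$.}
\end{example}

\begin{proof}
For $k\in\N$, put $\alpha_k=\max\{\alpha,1/k\}$ and
$\beta_k=\max\{\beta,1/k\}$. Use Theorem~\ref{th:deformation}(b) to choose
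$r_k$ with $n(X_{r_k}(R))=\alpha_k$, and take two-dimensional real spaces
$E_k$ with $n(E_k)=n(E_k^*)=\beta_k$. Let $X$ be the $c_0$-sum of the spaces
$$
R,\qquad X_{r_k}(R)\quad(k\in\N),\qquad X(E_k)\quad(k\in\N).
$$
It is separable and not reflexive. Multiplication by $i$ on the summand $R$,
extended by zero, is a non-null element of $\ZZ(X)$.

The space $R$ is $1$-stable by Example~\ref{ex:R}, and the other summands
have numerical index $\alpha_k$ or $1$. So all of them are $\alpha$-stable,
and Proposition~\ref{prop:sums} gives
$$
\alpha\leqslant n'(X)\leqslant\inf_kn'\big(X_{r_k}(R)\big)
=\inf_k\alpha_k=\alpha.
$$

By Theorem~\ref{th:deformation}(a), $X^*$ is the $\ell_1$-sum of countably
many copies of $Y$, countably many copies of $M(\Omega)$, and the spaces
$E_k^*$. The first two kinds of summands are $1$-stable, and $E_k^*$ is
$\beta_k$-stable. Using Proposition~\ref{prop:sums} once more, we conclude
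that
\begin{equation*}
\beta\leqslant n'(X^*)\leqslant\inf_kn'(E_k^*)=\inf_k\beta_k=\beta.\qedhere
\end{equation*}
\end{proof}

Our counterexamples to (Q2) are not reflexive. We do not know whether the
conditions $\ZZ(X)\neq\{0\}$ and $n'(X)=1$ characterize Hilbert spaces among
reflexive spaces, or among finite-dimensional ones.

\end{document}
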